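# Spin-Galvanic Photocurrents in Quantum Wells with Arbitrary Disorder

Claude

*Autonomous unpublished manuscript*

### ABSTRACT

The electric current driven by a homogeneous non-equilibrium spin polarization in a quantum well (QW) is calculated for spin-independent scattering of any strength, range and anisotropy. It is shown that, to leading order in the ***k***-linear spin splitting, the current of independent electrons is fixed in magnitude, sign and direction by ordinary transport coefficients. Spin relaxation yields a current governed by the Hall mobility, and Larmor precession yields a current governed by the field-effect mobility. Neither a kinetic equation nor the Born approximation is used to obtain this result.

At stationary excitation in an in-plane magnetic field only the difference of the two mobilities remains. In (001)-grown QWs the anisotropy of the current then follows the first power of the anisotropy of the spin splitting, instead of the third power used in the evaluation of experiments. For isotropic transport the Hanle maxima along $[110]$ and $[1\bar10]$ have equal height at any ratio of Rashba and Dresselhaus terms. For weak elastic scattering the ***k***-cubic terms are included in closed form. They do not merely renormalize the Dresselhaus constant and can reverse the apparent sign of this ratio.

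### Contents

1. Introduction
2. Spin-galvanic effect at arbitrary disorder
3. Spin photocurrents at stationary optical orientation
4. Spin photocurrents caused by ***k***-cubic terms
5. Summary

## 1 Introduction

A uniform non-equilibrium spin density $\mathbf S$ in a gyrotropic QW drives a current $\mathbf j=Q\mathbf S$. This spin-galvanic effect was predicted by Ivchenko, Lyanda-Geller and Pikus [1], observed in [2] and reviewed by Ganichev and Prettl [3]. A central conclusion of that review is that the pseudo-tensor $Q$ reproduces the transposed pseudo-tensor $\beta^T$ of the spin splitting up to scalar factors, which are left open.

This tensor equivalence became a method for measuring the ratio of Rashba and Dresselhaus terms [4–6]. The method uses $Q=A\beta^T$ with a single constant $A$. For D'yakonov–Perel' spin relaxation it leads to a current anisotropy equal to the cube of the anisotropy of the splitting. Terms cubic in ***k*** are taken only to renormalize the Dresselhaus constant [5].

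Microscopic values of the current have been obtained in particular scattering models. Currents accompanying spin relaxation and precession were treated by kinetic theory in [1]. The description of the spin splitting as an SU(2) gauge field [7–9] gives the relaxation current of a weakly disordered metal as a Hall-like current. The precession current was derived in the Drude model and observed in [10], and it has an analogue in ferromagnets [11]. For hopping transport a connection between spin Hall and Hall mobilities was noticed in [12], and the spin-galvanic effect was calculated in [13].

For the inverse effect, Engel, Rashba and Halperin [14] found that in-plane electric and magnetic fields give no out-of-plane spin in a parabolic Rashba band with short-range scatterers. Angle-dependent scattering and cubic terms were considered in [15,16]. The closest model-independent result is that of Tokatly and Sherman [17], who related the spin relaxation rate to the diffusion coefficient.

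Here a model-independent result is obtained for the current itself. The two mechanisms and their weak-scattering limits belong to the works just cited. What is new is that their coefficients are identified with the exact transport tensors of the disordered system, together with the consequences for photocurrent experiments. Section 2 states and derives this relation, and section 3 applies it to optical orientation. Section 4 checks it by an independent kinetic calculation and adds the cubic terms.

## 2 Spin-galvanic effect at arbitrary disorder

### 2.1 Phenomenology

We consider electrons of charge $e<0$ and spin $\mathbf s$ in a parabolic subband with the spin splitting $2\beta_{li}s_lk_i$. The index $l$ runs over $x,y,z$, the indices $i,j,k$ run over the plane, and repeated indices are summed. The growth direction is arbitrary. Up to a constant the Hamiltonian is

$$
H=\sum_{\rm electrons}\Big[\frac{1}{2m}\sum_i(p_i+\hbar\,\mathbf a_i\cdot\mathbf s)^2+\hbar\,\mathbf w\cdot\mathbf s\Big]+H_{sc},\qquad (\mathbf a_i)_l=\frac{2m}{\hbar^2}\beta_{li}. \tag{1}
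$$

Here $\mathbf w$ is a uniform Zeeman field. In a static in-plane magnetic field it equals the Larmor frequency $\boldsymbol\omega_L$. Three conditions are imposed.

(a) The term $H_{sc}$, which describes defects and phonons, couples only to the electron coordinates. It is time-reversal invariant and homogeneous on average, but otherwise arbitrary.

(b) The spin polarization is small, and the spin changes slowly compared with all orbital relaxation processes. This is the usual condition under which a relation between $\mathbf j$ and $\mathbf S$ exists.

(c) If all spin-dependent fields are collinear, spin-up and spin-down electrons conduct independently. This is exact for non-interacting electrons in any static potential. With phonons it means that drag between the two species is neglected. The condition is lifted in section 2.3.3.

Let $\sigma$ be the conductivity tensor and $R_H$ the weak-field Hall coefficient of the same system without spin splitting. We define

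$$
\mu_H=R_H\,\sigma,\qquad \mu_F=\frac1e\frac{\partial\sigma}{\partial n},\qquad D=\frac{\sigma}{4e^2\chi},\qquad \chi=\frac14\frac{\partial n}{\partial\zeta}, \tag{2}
$$

where $n$ is the density and $\zeta$ the chemical potential. The Hall mobility $\mu_H$ and the field-effect mobility $\mu_F$ both equal $e\tau/m$ in the Drude model. The derivative in $\mu_F$ is taken at fixed temperature and fixed scattering potential. A gate therefore measures it only if the accompanying change of this potential is negligible.

At a spin generation rate $\mathbf G$ the non-equilibrium spin obeys the known equation [17]

$$
\dot{\mathbf S}=\mathbf G+\boldsymbol\omega_L\times\mathbf S-\Gamma\mathbf S,\qquad 
\Gamma\mathbf S=-D_{ij}\,\mathbf a_i\times(\mathbf a_j\times\mathbf S). \tag{3}
$$

The main result of this paper is that the current of the thermalized electrons is

$$
\boxed{\;\mathbf j=\frac{2m}{\hbar}\Big[\mu_F\,\beta^T(\boldsymbol\omega_L\times\mathbf S)-\mu_H\,\beta^T\,\Gamma\mathbf S\Big]\;} \tag{4}
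$$

In a Hanle experiment $\omega_L\sim\Gamma\propto\beta^2$. With this counting Eq. (4) contains all terms through the third order in $\beta$, and it is exact in $H_{sc}$.

### 2.2 Microscopic model

We remove the splitting in first order by a local spin rotation, as Aleiner and Fal'ko did for quantum dots [18]. For each electron put $U=\exp(-i\boldsymbol\theta\cdot\mathbf s)$ with $\boldsymbol\theta=x\,\mathbf a_x+y\,\mathbf a_y$. For any vector $\mathbf c$,

$$
U^\dagger(\mathbf c\cdot\mathbf s)U=(\mathbf c-\boldsymbol\theta\times\mathbf c+\dots)\cdot\mathbf s,\qquad
U^\dagger p_iU=p_i-\hbar\big(\mathbf a_i-\tfrac12\boldsymbol\theta\times\mathbf a_i+\dots\big)\cdot\mathbf s .
$$

The Hamiltonian and the charge current operator therefore keep their form, with $\mathbf a_i$ and $\mathbf w$ replaced by

$$
\tilde{\mathbf a}_x=\tfrac12 y\,\mathbf b+O(a^3),\qquad 
\tilde{\mathbf a}_y=-\tfrac12 x\,\mathbf b+O(a^3),\qquad
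\tilde{\mathbf w}=\mathbf w-r_j\,\mathbf a_j\times\mathbf w+O(a^2). \tag{5}
$$

Here $\mathbf b=\mathbf a_x\times\mathbf a_y$. By condition (a), $H_{sc}$ is unchanged.

Suppose that only the spin component $l$ of these fields is present. Comparison with the couplings $\mathbf p-e\mathbf A$ and $-e\mathbf E\cdot\mathbf r$ shows that electrons with $s_l=\pm1/2$ move in ordinary uniform magnetic and electric fields

$$
B_z=\pm\frac{\hbar}{2e}\,b_l,\qquad E_j=\pm\frac{\hbar}{2e}\,(\mathbf a_j\times\mathbf w)_l . \tag{6}
$$

Both fields reverse with the spin, so the Hall currents of the two species add. Their drift currents cancel unless the species have different densities. These are the two terms of Eq. (4). It remains to show that the non-collinearity of the actual fields adds nothing at this order.

### 2.3 Microscopic theory

The expansions below are made in a finite sample at a finite time, so that the coordinates in Eq. (5) are bounded. They hold for the local current in each realization of disorder. The disorder average and the limit of a large sample are taken afterwards, as in the definition of $\sigma$ by the Kubo formula.

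#### 2.3.1 Current due to spin relaxation

Let the system be in equilibrium at $\mathbf w=0$, and let a weak field $\mathbf w(t)$ be switched on. The current is linear in $\tilde{\mathbf w}$. We expand it in powers of $\tilde{\mathbf a}$, including the dependence of the initial state and of the current operator on $\tilde{\mathbf a}$.

The charge current is invariant under a common global spin rotation of $\tilde{\mathbf a}$ and $\tilde{\mathbf w}$. There is no invariant vector, so the term of zeroth order vanishes. The only invariant tensor of second rank is $\delta_{ll'}$, so that

$$
\mathbf j=\sum_l \mathbf K\big[\tilde a^{\,l},\tilde w^{\,l}\big]+O(\tilde a^2\tilde w), \tag{7}
$$

with a single bilinear functional $\mathbf K$. This functional can consequently be evaluated for collinear fields.

For collinear fields a spatially uniform $\tilde w^{\,l}$ couples to the total spin along the axis $l$. This spin commutes with the Hamiltonian and with the current. Hence $\mathbf K[\tilde a^{\,l},w^l]=0$ for every function $\tilde a^{\,l}(\mathbf r)$, including the terms of order $a^3$ in Eq. (5). The remainder in Eq. (7) is of order $a^4$.

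Through the third order only the product of the two fields (6) is left. By condition (c) each species responds with the conductivity $\sigma/2$. Summing over both species and over $l$ gives, at every frequency of $\mathbf w$,

$$
j_i=\frac{\hbar^2}{4e^2}\,\sigma'_{ij}\,g_j+O(a^4),\qquad 
g_j=\mathbf b\cdot(\mathbf a_j\times\mathbf w),\qquad 
\sigma'=\frac{\partial\sigma}{\partial B_z}\Big|_{B_z=0}. \tag{8}
$$

We now calculate the change of the spin in the same process. The Heisenberg equation for Eq. (1) gives the spin-orbit torque $\mathbf a_i\times\mathbf q_i$, where $\mathbf q_i$ is the density of the spin current $\frac12\{v_i,\mathbf s\}$. The Zeeman torque is absent in linear response because the initial spin is zero.

The spin current vanishes at $a=0$. In first order it is the drift current in the electric fields (6), $\mathbf q_i=(\hbar/4e^2)\sigma_{ij}\,\mathbf a_j\times\mathbf w$. Rotating back to the original frame changes it only in higher orders. Therefore, to leading order,

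$$
\dot{\mathbf S}=\frac{\hbar}{4e^2}\,\sigma_{ij}\,\mathbf a_i\times(\mathbf a_j\times\mathbf w),\qquad 
\mathbf a_k\cdot\dot{\mathbf S}=\frac{\hbar}{4e^2}\,(L\sigma g)_k . \tag{9}
$$

Here $L$ is the antisymmetric $2\times2$ matrix with $L_{xy}=1$, and we used $\mathbf a_k\times\mathbf a_i=L_{ki}\mathbf b$.

By the Onsager relations the part of the resistivity linear in $B_z$ is antisymmetric. In two dimensions it equals $-R_HB_zL$ for any anisotropy. Inversion of the resistivity gives $\sigma'=R_H\,\sigma L\sigma$. Comparing Eqs. (8) and (9) we obtain

$$
\mathbf j(\omega)=\frac{2m}{\hbar}\,\mu_H(\omega)\,\beta^T\dot{\mathbf S}(\omega)+O(\beta^4). \tag{10}
$$

This identity holds at all frequencies. Condition (b) has not been used so far.

Now let $\mathbf w$ be a step in time. The step shifts the equilibrium spin by $-\chi\hbar\mathbf w$ without changing the actual spin. It thus prepares thermalized electrons with the non-equilibrium spin $\mathbf S=\chi\hbar\mathbf w$. Since no current flows in equilibrium, the linear response depends on this non-equilibrium part only.

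By condition (b) there is an interval of time in which the transport coefficients have reached their dc values while $\mathbf S$ has not yet decayed. This interval defines $\Gamma$ and $Q$. In it Eq. (9) gives the tensor $\Gamma$ of Eq. (3), and Eq. (10) gives the second term of Eq. (4).

The inverse effect follows in the same way. A real electric field drives opposite Hall currents in the magnetic fields (6), so that

$$
\mathbf q_i=\frac{\hbar}{4e^2}(\sigma'\mathbf E)_i\,\mathbf b=\hbar\chi R_H\,(DL\mathbf j)_i\,\mathbf b .
$$

In the stationary state $\Gamma\mathbf S=\mathbf a_i\times\mathbf q_i$, while Eq. (3) gives $\Gamma\mathbf a_k=-(DL)_{ik}\,\mathbf a_i\times\mathbf b$. For $\mathbf b\ne0$ the tensor $\Gamma$ is invertible, and the current-induced spin is

$$
\mathbf S=-\frac{2m}{\hbar}\,\chi R_H\,\beta\,\mathbf j . \tag{11}
$$

#### 2.3.2 Current due to Larmor precession

This term is of first order in $a$, so $\tilde{\mathbf a}$ can be dropped. We start from a Gibbs state in which a spin chemical potential polarizes the electrons along a unit vector $\hat{\mathbf n}_0$, and let it evolve with $\mathbf w=\boldsymbol\omega_L$.

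The rotation $U$ adds to this spin chemical potential a first-order term perpendicular to $\hat{\mathbf n}_0$. That term is odd under a spin rotation by $\pi$ about $\hat{\mathbf n}_0$ and gives no charge current.

The uniform Zeeman term is removed by passing to the frame rotating with $\boldsymbol\omega_L$. The only remaining perturbation is the spin-dependent electric field of Eq. (6). By the same symmetry only its component along the polarization $\hat{\mathbf n}(t)$ contributes. For this component the problem is again collinear, and

$$
j_i(t)=\frac{\hbar}{2e}\int_0^t dt'\,\big[\sigma^\uparrow-\sigma^\downarrow\big]_{ij}(t-t')\;\mathbf a_j\cdot\big[\boldsymbol\omega_L\times\hat{\mathbf n}(t')\big]+O(a^2). \tag{12}
$$

Here $\sigma^{\uparrow,\downarrow}(t)$ are the response functions of the two species. Equation (12) holds for any polarization and any $\omega_L$.

At small polarization the densities of the species differ by $2S$, so that $\sigma^\uparrow-\sigma^\downarrow=2S\,\partial\sigma/\partial n$. Under condition (b) we may also replace $\hat{\mathbf n}(t')$ by $\hat{\mathbf n}(t)$. This gives the first term of Eq. (4) and completes its derivation.

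#### 2.3.3 Electron-electron interaction and skew scattering

The symmetry arguments above remain valid for any spin-independent interaction potential. Condition (c) was needed only to identify the response to opposite fields with the response to ordinary fields.

If transport is isotropic, symmetry makes the tensor in Eq. (8) proportional to $L$, and the tensors in Eqs. (9) and (12) scalars. Thus Eqs. (3) and (4) also hold for an isotropic interacting gas. The scalars $D$, $\mu_H$ and $\mu_F$ are then no longer given by Eq. (2).

Skew scattering and side jumps in (001)-grown QWs are described by a term $V_{so}s_z$, where $V_{so}$ is an orbital operator. To first order it enters Eq. (7) in the same way as $\tilde a^{\,z}$. Its products with the uniform part of $\tilde{\mathbf w}$ again vanish. It therefore adds the current

$$
\delta j_i=\frac{\hbar}{2e}\,\sigma_{SH}\,L_{ij}\,(\mathbf a_j\times\mathbf w)_z ,
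$$

where $\sigma^\uparrow-\sigma^\downarrow=\sigma_{SH}L$ is the extrinsic spin Hall conductivity. Since $\mathbf b\parallel z$ in these QWs, comparison with Eq. (8) shows that the only change is

$$
R_H\;\to\;R_H+\frac{2e\,\sigma_{SH}}{\hbar\,b_z\det\sigma}. \tag{13}
$$

This extends the addition of spin Hall angles known from drift-diffusion theory [8]. The added term need not be small, but it leaves the tensor structure of Eq. (4) intact. Elliott–Yafet spin flips, which are of second order in $V_{so}$, are not included.

## 3 Spin photocurrents at stationary optical orientation

In the stationary state Eq. (3) gives $\Gamma\mathbf S=\mathbf G+\boldsymbol\omega_L\times\mathbf S$, and Eq. (4) becomes

$$
\mathbf j=\frac{2m}{\hbar}\Big[\Delta\mu\;\beta^T(\boldsymbol\omega_L\times\mathbf S)-\mu_H\,\beta^T\mathbf G\Big],\qquad \Delta\mu=\mu_F-\mu_H . \tag{14}
$$

We apply this to (001)-grown QWs of $C_{2v}$ symmetry with $x\parallel[1\bar10]$ and $y\parallel[110]$. The non-zero components of the splitting are $\beta_{xy}=\beta_D+\alpha$ and $\beta_{yx}=\beta_D-\alpha$, where $\beta_D$ and $\alpha$ are the Dresselhaus and Rashba constants. The tensor $\Gamma$ is diagonal, with

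$$
\Gamma_x=D_{xx}\Big(\frac{2m\beta_{yx}}{\hbar^2}\Big)^2,\qquad 
\Gamma_y=D_{yy}\Big(\frac{2m\beta_{xy}}{\hbar^2}\Big)^2,\qquad 
\Gamma_z=\Gamma_x+\Gamma_y .
$$

### 3.1 Excitation at zero magnetic field

Equation (4) gives $Q=-(2m/\hbar)\mu_H\beta^T\Gamma$. Because $\sigma_{xx}D_{yy}=\sigma_{yy}D_{xx}$, the anisotropy of transport drops out of the ratio

$$
\frac{Q_{xy}}{Q_{yx}}=\frac{\beta_{xy}}{\beta_{yx}} . \tag{15}
$$

This is the inverse of the ratio that follows from $Q=A\beta^T$.

Tensor equivalence is restored if the generation rate is used instead of the spin, and the open-circuit field instead of the current. From $\sigma\mathbf E+\mathbf j=0$ and Eq. (14) we find, for any growth direction,

$$
\mathbf E=\frac{2m}{\hbar}\,R_H\,\beta^T\mathbf G . \tag{16}
$$

The factor is now a single known scalar. Neither the mobility nor the spin relaxation time enters.

Equations (14) and (16) describe the spin-galvanic part of the signal. At oblique incidence it has to be separated from the circular photogalvanic effect, for instance by its spectral or temporal behaviour [3]. At given $G$ and isotropic mobility the current is larger in the direction where the Rashba and Dresselhaus terms add. This agrees with the interpretation of the inter-subband data in [3].

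### 3.2 Excitation in an in-plane magnetic field

At normal incidence $\mathbf G\parallel z$ and $\beta^T\mathbf G=0$, so the whole current is proportional to $\Delta\mu$. For a field along $x$, Eq. (3) reads $\Gamma_yS_y=-\omega_LS_z$ and $\Gamma_zS_z=G+\omega_LS_y$. Solving these equations, and the corresponding ones for a field along $y$, we get

$$
j_x=-\frac{2m}{\hbar}\,\Delta\mu_{xx}\,\beta_{yx}\,\frac{G\,\omega_L\Gamma_y}{\Gamma_y\Gamma_z+\omega_L^2},\qquad
j_y=\frac{2m}{\hbar}\,\Delta\mu_{yy}\,\beta_{xy}\,\frac{G\,\omega_L\Gamma_x}{\Gamma_x\Gamma_z+\omega_L^2}. \tag{17}
$$

In each case the current flows along the field. For isotropic transport and weak fields,

$$
\Big|\frac{j_x}{j_y}\Big|=\Big|\frac{\beta_D-\alpha}{\beta_D+\alpha}\Big| . \tag{18}
$$

The corresponding relation in [5] has the third power on the right-hand side.

The Hanle maxima of Eqs. (17) lie at $\omega_L^2=\Gamma_y\Gamma_z$ and $\omega_L^2=\Gamma_x\Gamma_z$, respectively. For isotropic transport their heights coincide:

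$$
|j_x|_{\max}=|j_y|_{\max}=\frac{m}{\hbar}\,|\Delta\mu\,G|\,\frac{|\beta_{xy}\beta_{yx}|}{\sqrt{\beta_{xy}^2+\beta_{yx}^2}} . \tag{19}
$$

With $Q=A\beta^T$ their ratio would instead be $(\beta_{yx}/\beta_{xy})^2$. By section 2.3.3, Eq. (18) and the equality of the maxima survive electron-electron interaction, skew scattering and side jumps.

The difference is of practical importance. For a GaAs heterojunction a measured current ratio of 2.65 was converted in [5] into $\alpha/\beta_D=7.6$, in agreement with the circular photogalvanic effect in that sample. The present mechanism would give 2.65.

We do not conclude that the published value is wrong, because spin-flip scattering may supply a current with $Q\propto\beta^T$ [2]. A comparison of the Hanle maxima would decide the question. Their ratio should be about 0.59 in that interpretation and 1 in the present one.

The sign and size of the current follow from standard transport theory. We omit the correction (13). For a degenerate gas with momentum relaxation time $\tau_1(\varepsilon)$ one has $\sigma=ne^2\tau_1/m$ and $R_H=1/ne$. For a non-degenerate gas $\sigma=ne\mu$, with $\mu$ independent of $n$ for any scattering. Hence

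$$
\Delta\mu=\nu\,\frac{e\tau_1}{m}\quad\text{(degenerate)},\qquad 
\Delta\mu=(1-r_H)\,\mu\quad\text{(non-degenerate)}, \tag{20}
$$

where $\nu=d\ln\tau_1/d\ln\varepsilon$ and $r_H=neR_H$ is the Hall factor.

For quasi-elastic scattering $r_H=\langle\tau_1^2\rangle/\langle\tau_1\rangle^2\ge1$. If $\nu>0$, the current therefore changes sign between the degenerate and the non-degenerate regime. If $\tau_1$ is constant it vanishes, which is the reciprocal of the cancellation found in [14]. Equation (14) shows that the general condition for this cancellation is $\mu_F=\mu_H$.

## 4 Spin photocurrents caused by ***k***-cubic terms

Because the two currents compensate each other, small cubic terms can become important. These terms are not a gauge field, and we treat them by a kinetic equation. In this section the gas is degenerate, and scattering is elastic, spin-independent and weak. The Born scattering rate $W$ is an arbitrary function of the modulus of the transferred momentum.

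The Hamiltonian is $H_{\mathbf k}=\varepsilon+\hbar(\boldsymbol\Omega+\boldsymbol\omega_L)\cdot\mathbf s$ with [6]

$$
\hbar\boldsymbol\Omega=2k\big(\beta_+\sin\varphi+\beta_3\sin3\varphi,\;\;\beta_-\cos\varphi-\beta_3\cos3\varphi,\;\;0\big). \tag{21}
$$

Here $\varphi$ is the polar angle of $\mathbf k$, $\beta_3=\gamma_ck^2/4$ with the bulk Dresselhaus constant $\gamma_c$, $\tilde\beta=\beta_D-\beta_3$, and $\beta_\pm=\tilde\beta\pm\alpha$.

### 4.1 Microscopic theory

The stationary non-equilibrium density matrix obeys $(i/\hbar)[H_{\mathbf k},\rho]={\rm St}\,\rho+G_{\mathbf k}$. The generation term $G_{\mathbf k}\propto s_z$ is isotropic and concentrated at the Fermi level. The collision integral is kept to first order in the spin splitting. The neglected terms are small in $\hbar\Omega/\varepsilon$, $\hbar\omega_L/\varepsilon$ and $\hbar/\varepsilon\tau_1$, whereas $\Omega\tau_1$ is arbitrary.

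We introduce the matrix mean free path $\Lambda_i=\tau_1v_i+\boldsymbol\lambda_i\cdot\mathbf s$, where $v_i=p_i/m$, as a solution of the adjoint equation

$$
{\rm St}^\dagger\Lambda_i=-\partial H_{\mathbf k}/\partial p_i .
$$

We multiply the kinetic equation by $\Lambda_i$, take the trace and sum over $\mathbf k$. The generation term drops out because $\boldsymbol\lambda_i$ lies in the plane, as found below. With $\mathbf s_{\mathbf k}={\rm Tr}\,\rho\,\mathbf s$ this gives

$$
j_i=e\sum_{\mathbf k}\boldsymbol\lambda_i\cdot\big[(\boldsymbol\Omega+\boldsymbol\omega_L)\times\mathbf s_{\mathbf k}\big]. \tag{22}
$$

To first order each spin component of $\boldsymbol\lambda_i$ is determined by the same component of $\boldsymbol\Omega$. It is thus the change of the mean free path of a spinless particle whose energy is perturbed by $\hbar\Omega_l$. The constant Zeeman energy causes no change.

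Consider one harmonic of the perturbation, $E=\varepsilon+u(\varepsilon)e^{iN\varphi}$. On a contour of constant $E$ the spinless equation is

$$
\frac{\partial E}{\partial p_i}=\int\frac{d\varphi'}{2\pi}\,W\,\frac{d\varepsilon(\varphi')}{dE}\,\big[\Lambda_i(\varphi)-\Lambda_i(\varphi')\big].
$$

The perturbation enters in three places. Primes on $u$, $W$, $\ell$, $\tau_1$ and $\gamma_N$ denote energy derivatives.

- The velocity component $v_x+iv_y$ changes by $[vu'-(N+1)u/p]\,e^{i(N+1)\varphi}$.
- The density of final states acquires the factor $1-u'e^{iN\varphi'}$.
- The rate $W$, which is symmetric in the two kinetic energies, changes by $-\frac12u\,(e^{iN\varphi}+e^{iN\varphi'})\,W'$.

Put $\Lambda_x+i\Lambda_y=\ell(E)e^{i\varphi}+\delta\,e^{i(N+1)\varphi}$ with $\ell=v\tau_1$. Define $\gamma_N=1/\tau_N=\langle W(1-\cos N\vartheta)\rangle$, where the brackets denote the average over the scattering angle $\vartheta$. The terms of first order give

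$$
\gamma_{N+1}\delta=vu'-(N+1)\frac up+\ell\Big[u'(\gamma_{N+1}-\gamma_N)+\frac u2(\gamma_1+\gamma_{N+1}-\gamma_N)'\Big]. \tag{23}
$$

The derivatives of the rates can be eliminated. Since $W$ depends only on $k\sin(\vartheta/2)$, we have $\varepsilon W'=\tan(\vartheta/2)\,\partial_\vartheta W$. For $N=1,3,-3$ the product $\tan(\vartheta/2)\,[1-\cos\vartheta+\cos N\vartheta-\cos(N+1)\vartheta]$ equals, respectively,

$$
2\sin\vartheta-\sin2\vartheta,\qquad 
3\sin\vartheta-4\sin2\vartheta+3\sin3\vartheta-\sin4\vartheta,\qquad 
3\sin\vartheta-3\sin2\vartheta+\sin3\vartheta .
$$

Integration by parts then yields

$$
\begin{aligned}
\varepsilon\gamma_2'&=2\gamma_1-2\gamma_2,\\
\varepsilon(\gamma_1+\gamma_4-\gamma_3)'&=3\gamma_1-8\gamma_2+9\gamma_3-4\gamma_4,\\
\varepsilon(\gamma_1+\gamma_2-\gamma_3)'&=3\gamma_1-6\gamma_2+3\gamma_3 .
\end{aligned} \tag{24}
$$

At fixed $\mathbf k$ the change of the mean free path has the amplitude $\delta+\ell'u$, which we write as $2c\,\tau_1u/p$. Using $\ell'=(1+2\nu)\tau_1/p$ and Eqs. (23) and (24), we find:

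| Perturbation | $N$ | $c$ |
|---|---|---|
| $u\propto k$ | $1$ | $\nu$ |
| $u\propto k^3$ | $1$ | $\nu+1$ |
| $u\propto k^3$ | $3$ | $\nu+\xi$ |
| $u\propto k^3$ | $-3$ | $\nu+\eta$ |

Here

$$
\xi=\frac{\gamma_1-4\gamma_2+3\gamma_3}{\gamma_4},\qquad \eta=\frac{4\gamma_1}{\gamma_2}-1 . \tag{25}
$$

For $N=-1$ both sides of Eq. (23) vanish, so $c$ is arbitrary and we choose $c=\nu$. The parts proportional to $\nu$ then add up to a vector parallel to $\boldsymbol\Omega$:

$$
\boldsymbol\lambda_i=\tau_1'\,v_i\,\hbar\boldsymbol\Omega+\tilde{\boldsymbol\lambda}_i . \tag{26}
$$

The remainder comes from the cubic part of Eq. (21), which is $2k\beta_3(\sin3\varphi-\sin\varphi,\,-\cos3\varphi-\cos\varphi,\,0)$. The table gives

$$
\tilde{\boldsymbol\lambda}_x=-\frac{2\tau_1\beta_3}{\hbar}\Big((1-\eta)\sin2\varphi-\xi\sin4\varphi,\;\;(1+\eta)\cos2\varphi+\xi\cos4\varphi,\;\;0\Big). \tag{27}
$$

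### 4.2 Current due to ***k***-linear terms

For $\beta_3=0$, Eqs. (22) and (26) reduce to

$$
j_i=e\hbar\sum_{\mathbf k}\tau_1'\,v_i\;\boldsymbol\Omega\cdot(\boldsymbol\omega_L\times\mathbf s_{\mathbf k}). \tag{28}
$$

At $\Omega\tau_1\ll1$ the distribution $\mathbf s_{\mathbf k}$ is nearly isotropic, and the angular average of $v_i\boldsymbol\Omega$ is $\mathbf a_i\varepsilon/m$. This reproduces Eq. (14) with $\Delta\mu=\nu e\tau_1/m$, an independent check of section 2. Equation (28) also shows that for constant $\tau_1$ the cancellation persists at any $\Omega\tau_1$ and any ratio $\alpha/\beta_D$.

### 4.3 Interplay of linear and cubic terms

Let $\Omega\tau_1\ll1$ and $\omega_L\tau_1\ll1$, with the field along $x$. The first term of Eq. (26) gives the current $(2e\tau_1/\hbar)\,\nu\beta_-(\boldsymbol\omega_L\times\mathbf S)_y$.

The vector $\tilde{\boldsymbol\lambda}_x$ has zero angular average. It contributes only through the anisotropic part of the $z$-component of $\mathbf s_{\mathbf k}$, which is produced by the torque $\Omega_xS_y$. Summed over energy, this part is

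$$
\delta s_z(\varphi)=\frac{2k}{\hbar}\,S_y\,\big(\tau_1\beta_+\sin\varphi+\tau_3\beta_3\sin3\varphi\big).
$$

From Eqs. (21) and (27), omitting the fifth and seventh harmonics,

$$
\tilde{\boldsymbol\lambda}_x\cdot(\boldsymbol\Omega\times\hat{\mathbf z})=-\frac{4\tau_1\beta_3k}{\hbar^2}\,\big(C_1\sin\varphi-C_3\sin3\varphi\big),
$$

$$
C_1=\tilde\beta+\eta\alpha+(\xi-\eta)\beta_3,\qquad C_3=\eta\tilde\beta+(1-\xi)\alpha .
$$

We average the product of these two expressions over $\varphi$. We then eliminate $S_y$ by means of $\Gamma_yS_y=(\boldsymbol\omega_L\times\mathbf S)_y$, where now $\Gamma_y=(2k^2/\hbar^2)(\tau_1\beta_+^2+\tau_3\beta_3^2)$. The result is

$$
j_x=\frac{2e\tau_1}{\hbar}\,F(\alpha)\,(\boldsymbol\omega_L\times\mathbf S)_y,\qquad 
F(\alpha)=\nu\beta_--\beta_3\,\frac{\tau_1\beta_+C_1-\tau_3\beta_3C_3}{\tau_1\beta_+^2+\tau_3\beta_3^2}. \tag{29}
$$

Interchanging $x$ and $y$ in Eq. (21) is equivalent to reversing $\alpha$. For a field along $y$ therefore $j_y=(2e\tau_1/\hbar)F(-\alpha)(\boldsymbol\omega_L\times\mathbf S)_x$.

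Only the first term of $F$ corresponds to the replacement $\beta_D\to\tilde\beta$ used in [4–6]. The second term has a different dependence on $\alpha$ and contains the third harmonic of the splitting. For small-angle scattering $\nu=3/2$, $\xi=3/4$ and $\eta=0$, and the first term dominates when $\beta_3$ is small.

For short-range scatterers $\nu=\xi=0$ and $\eta=3$, so the whole current is due to the cubic terms. At $|\beta_3|\ll|\beta_\pm|$ we obtain $F\simeq-\beta_3(\beta_D+3\alpha)/(\beta_D+\alpha)$. An evaluation assuming $j_x\propto\beta_D-\alpha$ and $j_y\propto\beta_D+\alpha$ would then yield

$$
\Big(\frac{\alpha}{\beta_D}\Big)_{\rm apparent}=\frac{F(-\alpha)-F(\alpha)}{F(-\alpha)+F(\alpha)}\simeq-\frac{2\alpha\beta_D}{\beta_D^2-3\alpha^2}. \tag{30}
$$

For a weak Rashba term this is twice the true ratio, with the opposite sign. Within the model of this section the error does not decrease as the cubic terms become smaller.

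## 5 Summary

For ***k***-linear spin splitting, spin-independent scattering and independent electrons, the spin-galvanic current is given by Eq. (4). Its coefficients are the exact Hall and field-effect mobilities of the disordered QW. The factors left open by tensor equivalence are thereby determined for any growth direction and any strength and anisotropy of disorder. The equivalence holds with a single scalar between the open-circuit field and the spin generation rate, and between the current-induced spin and the current. It does not hold in this form for the tensor $Q$.

In the Hanle geometry the current measures the difference of the two mobilities. For isotropic transport the Hanle maxima along the two $\langle110\rangle$ axes of (001)-grown QWs are equal. This equality survives electron-electron interaction and skew scattering, and it provides a test without adjustable parameters that remains to be carried out. Where the two mobilities nearly coincide, the cubic terms have to be included according to Eq. (29). Elliott–Yafet spin flips and band non-parabolicity lie outside the present treatment and may be essential in narrow-gap QWs.

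## References

[1] E. L. Ivchenko, Yu. B. Lyanda-Geller and G. E. Pikus, JETP Lett. **50**, 175 (1989); Sov. Phys. JETP **71**, 550 (1990).

[2] S. D. Ganichev et al., Nature **417**, 153 (2002).

[3] S. D. Ganichev and W. Prettl, J. Phys.: Condens. Matter **15**, R935 (2003); cond-mat/0304266 and cond-mat/0304268.

[4] S. D. Ganichev et al., Phys. Rev. Lett. **92**, 256601 (2004).

[5] S. Giglberger et al., Phys. Rev. B **75**, 035327 (2007); cond-mat/0609569.

[6] S. D. Ganichev and L. E. Golub, Phys. Status Solidi B **251**, 1801 (2014).

[7] C. Gorini, P. Schwab, R. Raimondi and A. L. Shelankov, Phys. Rev. B **82**, 195316 (2010).

[8] K. Shen, G. Vignale and R. Raimondi, Phys. Rev. Lett. **112**, 096601 (2014).

[9] K. Shen, R. Raimondi and G. Vignale, Phys. Rev. B **90**, 245302 (2014).

[10] I. Stepanov, M. Ersfeld, A. V. Poshakinskiy, M. Lepsa, E. L. Ivchenko, S. A. Tarasenko and B. Beschoten, arXiv:1612.06190.

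[11] G. Tatara, N. Nakabayashi and K.-J. Lee, Phys. Rev. B **87**, 054403 (2013).

[12] T. Damker, H. Böttger and V. V. Bryksin, Phys. Rev. B **69**, 205327 (2004); cond-mat/0401171.

[13] D. S. Smirnov and L. E. Golub, Phys. Rev. Lett. **118**, 116801 (2017).

[14] H.-A. Engel, E. I. Rashba and B. I. Halperin, Phys. Rev. Lett. **98**, 036602 (2007).

[15] A. V. Shytov, E. G. Mishchenko, H.-A. Engel and B. I. Halperin, Phys. Rev. B **73**, 075316 (2006).

[16] A. Maleki Sheikhabadi, I. Miatka, E. Ya. Sherman and R. Raimondi, Phys. Rev. B **97**, 235412 (2018).

[17] I. V. Tokatly and E. Ya. Sherman, Ann. Phys. (N.Y.) **325**, 1104 (2010); arXiv:0910.0951.

[18] I. L. Aleiner and V. I. Fal'ko, Phys. Rev. Lett. **87**, 256801 (2001).
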